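\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tcolorbox}
\newcommand{\mybox}[1]{\begin{tcolorbox}[boxrule=0.2pt,arc=4pt,left=2pt,right=2pt,top=2pt,bottom=2pt]#1\end{tcolorbox}}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\mff{\mathfrak{f}}
\def\pa{\partial}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Degenerate parabolic equations via layers]{Degenerate parabolic equations -- compactness and regularity from one $L^2$ estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of both main theorems of Erceg and Mitrovi\'c on degenerate parabolic equations: existence of weak solutions when the diffusion is heterogeneous and the flux is discontinuous, and Sobolev regularity of entropy solutions in the homogeneous case under a non-degeneracy condition on the sphere.

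The solution is cut into thin layers, and on each layer the coefficients are replaced by their means. Since the diffusion matrix is non-negative, the resulting second order error is controlled by the mean diffusion itself. Both theorems follow from one estimate, proved with the Plancherel formula. Neither H-measures nor interpolation spaces are used. The regularity theorem is obtained with better exponents, independent of the dimension, and for a merely bounded measurable diffusion matrix.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the convection--diffusion equation
\begin{equation}\label{eq}
\pa_t u+\Div_x\bigl(\mff(t,x,u)\bigr)=\Div_x\bigl(a(t,x,u)\nabla_x u\bigr),
\qquad (t,x)\in\R^{d+1}_+:=[0,\infty)\times\R^d .
\end{equation}
The matrix $a$ may degenerate in directions that vary with $(t,x,u)$, and the flux $\mff$ may be discontinuous in $(t,x)$. Let $I=[m,M]$ be the range of the state variable $\lambda$, and put $f=\pa_\lambda\mff$. The standing conditions are:
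\begin{itemize}
\item[a)] $\mff\in L^p_{loc}(\R^{d+1}_+;C^1(I)^d)$ for some $p>1$;
\item[b)] $a$ is Lipschitz continuous on $\R^{d+1}_+\times I$, symmetric and positive semi-definite;
\item[c)] for almost every $(t,x)$ and every unit vector $(\xi_0,\xi)\in\R^{d+1}$,
$$
\meas\bigl\{\lambda\in I:\ \xi_0+f(t,x,\lambda)\cdot\xi=0,\ \ a(t,x,\lambda)\xi\cdot\xi=0\bigr\}=0 .
$$
\end{itemize}

For regular coefficients, well-posedness is due to Chen and Perthame \cite{CP} and to Chen and Karlsen \cite{CK}. For a rough flux, one has to extract compactness from the non-degeneracy condition. Panov \cite{Pan} did this for conservation laws. Averaging lemmas for diffusion matrices independent of $(t,x)$ can be found in \cite{EMM,Nar}. The first main result of Erceg and Mitrovi\'c \cite{EM} allows fully heterogeneous diffusion. Here it is with the additional hypotheses of its precise form \cite[Section 4]{EM}.

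\mybox{{\bf Theorem A.} Assume a)--c). Suppose that $\mff$ vanishes at $\lambda=m$ and $\lambda=M$, and that $\Div_x\mff$ is a Radon measure in $(t,x,\lambda)$. Then \eqref{eq} has a weak solution for every measurable initial function with values in $I$.}

The quantitative theory begins with Lions, Perthame and Tadmor \cite{LPT}. The regularity theorems of Tadmor and Tao \cite{TT} and of Gess and Hofmanov\'a \cite{GH} need a condition on the $\lambda$-derivative of the symbol. The second main result of \cite{EM} dispenses with that condition. We state it with the flux regularity of its precise form \cite[Section 5]{EM}, and with the exponent obtained below.

\mybox{{\bf Theorem B.} Let $\mff\in C^{1,1}(I)^d$ and $a$ be independent of $(t,x)$. Assume b) and that, for some $\alpha>0$ and all small $\delta>0$,
$$
\sup_{|(\xi_0,\xi)|=1}\meas\bigl\{\lambda\in I:\ |\xi_0+f(\lambda)\cdot\xi|^2+a(\lambda)\xi\cdot\xi\le\delta\bigr\}\lesssim\delta^\alpha .
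$$
Then every entropy solution with values in $I$ lies in $W^{s,q}_{loc}((0,\infty)\times\R^d)$ for
$$
1\le q\le2,\qquad 0<s<\frac{\alpha}{1+\max\{1,2\alpha\}+q\alpha}\,.
$$}

The proofs in \cite{EM} use a kinetic formulation made of two equations, of first and of second order. A stochastic counterpart is developed in \cite{EKM}. In \cite{EM}, Theorem A rests on two variants of H-measures, a commutation lemma and the entropy theory of \cite{CK}. Theorem B rests on the chain rule of \cite{CP}, on bounds for many derivatives of the multipliers, and on real interpolation with an optimisation in several parameters.

We replace this machinery by the following observation. Take a layer of states of thickness $\ell$, and let $\bar a$ be the mean of $a$ over it. On this layer, the primitive of $a$ differs from its secant by a matrix $S$ with
$$
-\ell\,\bar a\le S\le\ell\,\bar a ,
$$
simply because $a\ge0$. So $S\xi\cdot\xi$ can be divided by the averaged symbol, however degenerate that symbol is. Moreover, $S$ vanishes unless $u$ lies in the layer. The errors of all $1/\ell$ layers therefore add up to $O(\ell^{1/2})$ in $L^2$. No symbol is ever differentiated in $\lambda$.

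Several ingredients are borrowed. The use of the Cauchy--Schwarz inequality in the velocity variable goes back to \cite{GLPS}, and the balancing of an $L^2$ part against a singular part to \cite{DLM,LPT}. Adding a damping term and inverting the operator is a known device in averaging lemmas \cite{GSR,JP,JV}; see \cite{GS} for degenerate parabolic equations. Jabin and Perthame \cite{JP} exploited the regularity of the kinetic function in $\lambda$. Secant approximation of the flux is due to Dafermos \cite{Daf}, and truncations of the solution are central in \cite{Pan}. In Section~\ref{sec:comp} we keep two ideas of \cite{EM}: a first and a second order relation are used together, and the diffusive flux is invisible in the degenerate directions. What we add is the matrix inequality above and the estimate derived from it, which we have not found in the literature. The averaging lemma for general kinetic densities in \cite[Section 3]{EM} is an intermediate step there, and we neither use nor reprove it.

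Section~\ref{sec:layers} contains the basic estimate. Section~\ref{sec:comp} turns it into a compactness theorem, from which Theorem A follows in Section~\ref{sec:ex}. Theorem B is proved in Section~\ref{sec:reg}, which depends only on Section~\ref{sec:layers}.

\section{Multiplier operators and the layer decomposition}\label{sec:layers}

In this section time is one of the variables $y\in\R^N$. The Fourier transform $\hat v=\cF v$ is unitary, with $\widehat{\nabla v}=i\xi\hat v$, and $\cA_\psi v=\cF^{-1}(\psi\hat v)$. The dot product is bilinear, $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $D^2{:}A=\sum_{k,l}\pa_k\pa_lA_{kl}$.

We use three textbook facts; see \cite{Gra}, \cite{Eva} and \cite{Tri}, respectively.
\begin{itemize}
\item[(F1)] (Mikhlin) If $\psi\in C^\infty(\R^N\setminus\{0\})$ and $|\pa^\beta\psi|\le C_\beta|\xi|^{-|\beta|}$ for all $\beta$, then $\cA_\psi$ is bounded on $L^p$ for $1<p<\infty$.
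\item[(F2)] A sequence bounded in $L^1_{loc}$ is precompact in $W^{-1,p}_{loc}$ for $1<p<N/(N-1)$.
\item[(F3)] Let $\Psi\in C_c^\infty(\{\frac12<|\xi|<2\})$ generate a dyadic partition of unity. If $v\in L^q$, $1\le q<\infty$, and $\|\cA_{\Psi(\cdot/\Lambda)}v\|_q\lesssim\Lambda^{-s_0}$ for all large dyadic $\Lambda$, then $v\in W^{s,q}$ for $0<s<s_0$.
\end{itemize}

Let $f:[0,1]\to\R^N$ be continuous. Let $a:[0,1]\to\R^{N\times N}$ be bounded, measurable, symmetric and positive semi-definite. Fix an integer $k\ge1$, and measure degeneracy by
$$
P(\lambda,\xi)=|f(\lambda)\cdot\xi|^2+a(\lambda)\xi\cdot\xi,\qquad
\Theta(\delta)=\sup_{|\xi|=1}\int_0^1\bigl(1+\delta^{-2}P(\lambda,\xi)\bigr)^{-k}d\lambda .
$$
There are three parameters: a damping $\delta\in(0,1]$, a thickness $\ell\in\{\frac12,\frac13,\dots\}$ and a weight $\Lambda$. We require
\begin{equation}\label{par}
|f(\lambda)-f(\lambda')|\le\delta\quad\text{whenever }|\lambda-\lambda'|\le2\ell,\qquad\quad\Lambda\ge1/\delta .
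\end{equation}

Fix $0\le\rho_*\in C_c^\infty(-1,1)$ whose integer translates sum to one. For $j=1,\dots,\ell^{-1}-1$, put $\rho_j(\lambda)=\rho_*(\lambda/\ell-j)$. This function has integral $\ell$ and is supported in $I_j=((j-1)\ell,(j+1)\ell)$. Define the means
$$
f_j=\frac1\ell\int\rho_jf\,d\lambda,\qquad a_j=\frac1\ell\int\rho_ja\,d\lambda,\qquad\sigma_j=a_j^{1/2}.
$$
Let $\Pi_j$ be the orthogonal projection onto the range of $a_j$. Let $\sigma_j^+$ be the pseudo-inverse of $\sigma_j$, so that $\sigma_j\sigma_j^+=\sigma_j^+\sigma_j=\Pi_j$.

For an open set $\Omega\subseteq\R^N$ and a measurable $u:\Omega\to[0,1]$, the layers of $u$ and their fluxes are
\begin{equation}\label{layers}
w_j=\int_0^u\rho_j\,d\lambda,\qquad F_j=\int_0^u\rho_jf\,d\lambda,\qquad A_j=\int_0^u\rho_ja\,d\lambda .
\end{equation}
With $\chi_j$ the indicator function of $\{u\in I_j\}$, we have
\begin{equation}\label{sums}
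0\le w_j\le\ell,\qquad0\le u-\sum_jw_j\le\ell,\qquad\sum_j\chi_j\le2 .
\end{equation}

\begin{lemma}\label{secant}
There are measurable vector fields $e_j$ and matrix fields $E_j$, $G_j$ such that
$$
F_j=f_jw_j+e_j,\qquad A_j=a_jw_j+\sigma_jE_j\sigma_j=\sigma_jG_j\sigma_j ,
$$
where $|e_j|\le\delta\ell\chi_j$ and, in the operator norm, $|E_j|\le\ell\chi_j$ and $|G_j|\le\ell$.
\end{lemma}

\begin{proof}
Where $u\notin I_j$, the triple $(w_j,F_j,A_j)$ equals $(0,0,0)$ or $(\ell,\ell f_j,\ell a_j)$. So $F_j-f_jw_j$ and $A_j-a_jw_j$ vanish there. The bound on $e_j$ follows, since $|f-f_j|\le\delta$ on $I_j$.

A symmetric matrix $S$ with $-\ell a_j\le S\le\ell a_j$ annihilates $\ker a_j$. Hence $S=\sigma_j(\sigma_j^+S\sigma_j^+)\sigma_j$, and the middle factor has norm at most $\ell$. Because $a\ge0$, both $A_j$ and $a_jw_j$ lie between $0$ and $\ell a_j$. We may therefore take $S=A_j-a_jw_j$ and $S=A_j$.
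\end{proof}

Let $\eta=\eta(\xi)\in\R^N$ be a measurable function on a set $\Sigma\subseteq\R^N$, with $\frac12\le|\eta|\le2$. It will be either $\xi/|\xi|$ or $\xi/\Lambda$. Set
$$
\cL_j=if_j\cdot\eta+\Lambda|\sigma_j\eta|^2,\qquad R_j=\frac{\delta}{\delta+\cL_j},\qquad\psi_j=\frac1\delta\bigl(R_j+\dots+R_j^k\bigr).
$$
Then $1=R_j^k+\psi_j\cL_j$. Since $|R_j|\le1$, we have $|\psi_j|\le k/(\delta+\Lambda|\sigma_j\eta|^2)$, and so
\begin{equation}\label{psi}
|\psi_j|\le\frac k\delta,\qquad|\psi_j|\,|\sigma_j\eta|\le\frac{k}{\sqrt{\delta\Lambda}},\qquad\Lambda|\psi_j|\,|\sigma_j\eta|^2\le k .
\end{equation}
Given $\varphi\in C_c^\infty(\Omega)$, a vector field $F$ and a matrix field $A$, write
$$
T(F,A)=i\eta\cdot\widehat{\varphi F}+\Lambda\,\widehat{\varphi A}\,\eta\cdot\eta .
$$
The next lemma recovers $u$ from the quantities $T(F_j,A_j)$. It does not assume that $u$ solves any equation.

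\begin{lemma}\label{key}
Under \eqref{par}, with $C$ depending only on $N$ and $k$,
$$
\Bigl\|\widehat{\varphi u}-\sum_j\psi_jT(F_j,A_j)\Bigr\|_{L^2(\Sigma)}\le C\bigl(\Theta(\delta)^{1/2}+\ell^{1/2}\bigr)\|\varphi\|_2 .
$$
\end{lemma}

\begin{proof}
By \eqref{sums}, we may replace $u$ by $\sum_jw_j$ at the cost of $\ell\|\varphi\|_2$. Lemma~\ref{secant} and the identity $1=R_j^k+\psi_j\cL_j$ give
$$
\widehat{\varphi w_j}-\psi_jT(F_j,A_j)=R_j^k\,\widehat{\varphi w_j}-i\psi_j\,\eta\cdot\widehat{\varphi e_j}-\Lambda\psi_j\,\widehat{\varphi E_j}\,\sigma_j\eta\cdot\sigma_j\eta .
$$
By \eqref{psi} and the Plancherel formula, the last two terms have $L^2(\Sigma)$ norm at most $C\ell\|\varphi\chi_j\|_2$. There are fewer than $1/\ell$ layers, so
$$
\sum_j\ell\|\varphi\chi_j\|_2\le\ell^{1/2}\Bigl(\sum_j\|\varphi\chi_j\|_2^2\Bigr)^{1/2}\le(2\ell)^{1/2}\|\varphi\|_2 .
$$

We turn to the first term. On $I_j$ we have $|f\cdot\eta|^2\le2|f_j\cdot\eta|^2+8\delta^2$. Together with $\Lambda\ge1/\delta$, this yields
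$$
\frac1\ell\int\rho_j\bigl(1+\delta^{-2}P(\lambda,\eta)\bigr)d\lambda\le9+\frac{2|f_j\cdot\eta|^2+|\sigma_j\eta|^2}{\delta^2}\le9\,\Bigl|1+\frac{\cL_j}{\delta}\Bigr|^2=\frac{9}{|R_j|^2}\,.
$$
Apply Jensen's inequality to the convex function $z\mapsto z^{-k}$ and sum over $j$. Since $P(\lambda,\eta)\ge\frac14P(\lambda,\eta/|\eta|)$, we get
$$
\sum_j|R_j|^{2k}\le\frac{9^k}{\ell}\int_0^1\bigl(1+\delta^{-2}P(\lambda,\eta)\bigr)^{-k}d\lambda\le\frac{36^k}{\ell}\,\Theta(\delta).
$$
The Cauchy--Schwarz inequality in $j$ and the bound $w_j\le\ell$ now give
$$
\Bigl\|\sum_jR_j^k\,\widehat{\varphi w_j}\Bigr\|_{L^2(\Sigma)}^2\le\frac{36^k}{\ell}\,\Theta(\delta)\sum_j\|\varphi w_j\|_2^2\le36^k\,\Theta(\delta)\|\varphi\|_2^2 .\qedhere
$$
\end{proof}

\section{A compactness result}\label{sec:comp}

Now the coefficients depend on $y\in\Omega\subseteq\R^N$. Let $1<p\le2$ and $f\in L^p_{loc}(\Omega;C([0,1])^N)$. Let $a$ be continuous on $\Omega\times[0,1]$, symmetric and positive semi-definite, and put $\sigma=a^{1/2}$. We assume that, for almost every $y$ and every $\xi\ne0$,
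\begin{equation}\label{nd}
\meas\bigl\{\lambda\in[0,1]:\ f(y,\lambda)\cdot\xi=0,\ \ a(y,\lambda)\xi\cdot\xi=0\bigr\}=0 .
\end{equation}

\begin{theorem}\label{comp}
Let $u_n:\Omega\to[0,1]$ be measurable, and let $(b_n)$ be bounded in $L^2_{loc}(\Omega)^N$. Suppose that, for every $\rho\in C_c^\infty(0,1)$,
\begin{align}
&\Div\Bigl(\int_0^{u_n}\rho f\,d\lambda-\rho(u_n)\sigma(y,u_n)b_n\Bigr)&&\text{is precompact in }W^{-1,p}_{loc}(\Omega),\label{first}\\
&D^2{:}\int_0^{u_n}\rho a\,d\lambda&&\text{is precompact in }W^{-2,p}_{loc}(\Omega).\label{second}
\end{align}
Then $(u_n)$ is precompact in $L^1_{loc}(\Omega)$.
\end{theorem}

\begin{proof}
\textbf{Step I.} We freeze the coefficients at a typical point. Along a subsequence, $u_n\rightharpoonup u$ and $|u_n-u|\rightharpoonup\gamma$ weakly-$*$ in $L^\infty$, and $|b_n|^2dy$ converges weakly-$*$ to a Radon measure $\mu$. It suffices to show that $\gamma=0$ almost everywhere.

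Write $B_r=B(y_0,r)$. By the differentiation theorems for Bochner integrals and for measures, almost every $y_0$ has the following properties. It is a Lebesgue point of $\gamma$, condition \eqref{nd} holds at $y_0$, and, as $r\to0$,
\begin{equation}\label{leb}
\int_{B_r}\sup_\lambda|f(y,\lambda)-f(y_0,\lambda)|^p\,dy=o(r^N),\qquad\mu(\overline{B_r})=O(r^N).
\end{equation}
Fix such a point. We apply Section~\ref{sec:layers} to $f(y_0,\cdot)$ and $a(y_0,\cdot)$, with $k=1$, $\Sigma=\R^N\setminus\{0\}$ and $\eta=\xi/|\xi|$. The integrals in the definition of $\Theta(\delta)$ are continuous functions on the unit sphere. By \eqref{nd}, they decrease to zero as $\delta\downarrow0$. Dini's theorem gives $\Theta(\delta)\to0$.

Fix $\delta,\ell,\Lambda$ satisfying \eqref{par}. For small $r$, take $\varphi\in C_c^\infty(B_r)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{r/2}$. Let $F_j^n,A_j^n$ be the fluxes \eqref{layers} of $u_n$ with the frozen coefficients. Let $\tilde F_j^n,\tilde A_j^n$ be the same integrals with $f(y,\lambda)$ and $a(y,\lambda)$, and put $V_j^n=\rho_j(u_n)\sigma(y,u_n)b_n$. By linearity,
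\begin{equation}\label{split}
\begin{split}
T(F_j^n,A_j^n)={}&T\bigl(\tilde F_j^n-V_j^n,\tilde A_j^n\bigr)+T\bigl(\Pi_jV_j^n,0\bigr)\\
&+T\bigl(F_j^n-\tilde F_j^n+(\Id-\Pi_j)V_j^n,\ A_j^n-\tilde A_j^n\bigr).
\end{split}
\end{equation}
Multiply by $\psi_j$, sum over $j$ and invert the Fourier transform. Call the three resulting functions $c_n$, $X_n^1$ and $X_n^2$. By Lemma~\ref{key},
\begin{equation}\label{dec}
\varphi u_n=c_n+X_n^0+X_n^1+X_n^2,\qquad\|X_n^0\|_{L^1(B_r)}\le C_N\bigl(\Theta(\delta)^{1/2}+\ell^{1/2}\bigr)r^N .
\end{equation}

\smallskip
\noindent\textbf{Step II.} We examine the other three terms. Note that $\psi_j$ is smooth away from the origin and homogeneous of degree zero.

\emph{The sequence $(c_n)$ is precompact in $L^1(B_r)$.} By \eqref{first}, \eqref{second}, the Leibniz rule and the Rellich theorem, $\Div(\varphi(\tilde F_j^n-V_j^n))$ is precompact in $W^{-1,p}(\R^N)$, and $D^2{:}(\varphi\tilde A_j^n)$ is precompact in $W^{-2,p}(\R^N)$. The function $c_n$ is obtained from these distributions by applying the multipliers $\psi_j|\xi|^{-1}$ and $-\Lambda\psi_j|\xi|^{-2}$, and summing. Split the frequencies with a smooth cut-off near $\xi=0$. By (F1), the high frequency part of $c_n$ is precompact in $L^p(\R^N)$. The low frequency part is bounded in $C^1(\R^N)$, because $\hat c_n$ is uniformly bounded. This proves the claim.

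\emph{The term $X_n^1$ is small for large $\Lambda$.} We have $T(\Pi_jV_j^n,0)=i\sigma_j\eta\cdot\sigma_j^+\widehat{\varphi V_j^n}$. By \eqref{leb}, $\limsup_n\|b_n\|_{L^2(B_r)}=O(r^{N/2})$. The second bound in \eqref{psi} therefore gives
$$
\limsup_n\|X_n^1\|_{L^1(B_r)}\le|B_r|^{1/2}\limsup_n\|X_n^1\|_2\le C'(\delta\Lambda)^{-1/2}r^N ,
$$
where $C'$ depends on $\ell$ and $y_0$, but not on $\Lambda$ or $r$.

\emph{The term $X_n^2$ is small for small $r$.} Let $\omega(r)$ be the supremum of $|a(y,\lambda)-a(y_0,\lambda)|$ over $B_r\times[0,1]$, so that $\omega(r)\to0$. If $z\in\ker a_j$ and $\rho_j(\lambda)>0$, then $a(y_0,\lambda)z\cdot z=0$, by non-negativity and continuity. Hence $|\sigma(y,\lambda)z|^2\le\omega(r)|z|^2$ for $y\in B_r$. As $\sigma$ is symmetric, this gives
$$
|(\Id-\Pi_j)V_j^n|\le\omega(r)^{1/2}|b_n|\qquad\text{on }B_r .
$$
Also $|A_j^n-\tilde A_j^n|\le\omega(r)$ and $|F_j^n-\tilde F_j^n|\le\sup_\lambda|f(y,\lambda)-f(y_0,\lambda)|$. By \eqref{leb} and $p\le2$, both arguments of the last term in \eqref{split} have $L^p(B_r)$ norms whose upper limit in $n$ is $o(r^{N/p})$. Now (F1), whose constant does not depend on $r$, and H\"older's inequality give
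$$
\limsup_n\|X_n^2\|_{L^1(B_r)}=o(r^N).
$$

\smallskip
\noindent\textbf{Step III.} Put $X_n=X_n^0+X_n^1+X_n^2$. Along a further subsequence, $c_n\to c$ in $L^1(B_r)$, and so $X_n\rightharpoonup\varphi u-c$ weakly in $L^1(B_r)$. By \eqref{dec} and the weak lower semicontinuity of the norm,
$$
\int_{B_{r/2}}\gamma\,dy\le\lim_n\|\varphi(u_n-u)\|_{L^1(B_r)}\le2\limsup_n\|X_n\|_{L^1(B_r)} .
$$
Dividing by $r^N$ and letting $r\to0$, we obtain
$$
\gamma(y_0)\lesssim_N\Theta(\delta)^{1/2}+\ell^{1/2}+C'(\delta\Lambda)^{-1/2}.
$$
Let $\Lambda\to\infty$, then $\ell\to0$, and finally $\delta\to0$. This order is compatible with \eqref{par}, and it gives $\gamma(y_0)=0$.
\end{proof}

\section{Heterogeneous equation with a rough flux -- existence proof}\label{sec:ex}

Here $y=(t,x)$ and $\nabla=\nabla_x$. In addition to a)--c), we assume:
\begin{itemize}
\item[i)] $u_0$ is measurable, $m\le u_0\le M$, and $\mff(y,m)=\mff(y,M)=0$ for almost every $y$;
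\item[ii)] $\Div_x\mff$ is a locally finite Radon measure on $\R^{d+1}_+\times[m,M]$.
\end{itemize}
These are among the hypotheses of \cite[Section 4]{EM}. We do not need the further conditions imposed there, such as $u_0\in L^1$ and $a(y,m)=a(y,M)=0$.

As usual, the diffusive flux is interpreted through the identity
\begin{equation}\label{chain}
a(y,u)\nabla u=\Div_x\int_m^ua(y,\lambda)\,d\lambda-\int_m^u(\Div_xa)(y,\lambda)\,d\lambda .
\end{equation}
For bounded $u$ with $\nabla u\in L^2_{loc}$, this is the chain rule, as one sees by mollifying $a$ in $y$. It remains true with $\rho(\lambda)a$ in place of $a$, for smooth $\rho$. Thus a weak solution with initial data $u_0$ is a measurable $u:\R^{d+1}_+\to I$ such that, for all $\phi\in C_c^\infty(\R^{d+1})$,
\begin{equation}\label{weak}
\int_{\R^{d+1}_+}\Bigl(u\,\pa_t\phi+\mff(y,u)\cdot\nabla\phi+\int_m^u\Div_x\bigl(a(y,\lambda)\nabla\phi\bigr)d\lambda\Bigr)dy+\int_{\R^d}u_0\,\phi(0,\cdot)\,dx=0 .
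\end{equation}

\begin{theorem}\label{exist}
Let $d\ge1$. Under {\rm a)--c)}, {\rm i)} and {\rm ii)}, equation \eqref{eq} has a weak solution with initial data $u_0$.
\end{theorem}

\begin{proof}
The case $m=M$ is trivial. Otherwise, an affine change of the unknown gives $I=[0,1]$. We may also decrease $p$ so that $1<p<(d+1)/d$.

\smallskip
\noindent\textbf{Step I.} We construct viscous approximations. Extend $\mff$ by zero for $t<0$ and for $\lambda\notin I$. Extend $a$ continuously to $\lambda\in\R$, constant in $\lambda$ on each side of $I$. Let $\mff^n$ be a standard mollification of $\mff$ in $y$, and put
$$
f^n=\pa_\lambda\mff^n,\qquad g^n=\Div_x\mff^n,\qquad a^n=a+n^{-1}\Id .
$$
Then $\mff^n\to\mff$ in $L^p_{loc}(\R^{d+1}_+;C^1(I)^d)$, and $\mff^n=0$ for $\lambda\notin(0,1)$. By ii), $\int_0^1|g^n|\,d\lambda$ is bounded in $L^1_{loc}(\{t>0\})$.

On $Q_n=(0,n)\times\{|x|<n\}$, consider
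\begin{equation}\label{visc}
\pa_tu_n+\Div_x\bigl(\mff^n(y,u_n)\bigr)=\Div_x\bigl(a^n(y,u_n)\nabla u_n\bigr),
\end{equation}
with initial data $u_0$ and zero lateral data. This uniformly parabolic problem has a solution with $u_n\in L^2_tH^1_0$ and $\pa_tu_n\in L^2_tH^{-1}$, by the classical fixed point argument (see \cite{Lio} for the tools). Indeed, insert $v\in L^2(Q_n)$ into the coefficients and solve the linear problem. The solution is bounded in these two spaces independently of $v$. By the Aubin--Lions lemma and linear uniqueness, the solution map is compact and continuous on $L^2(Q_n)$, and Schauder's theorem applies.

Test \eqref{visc} with $(u_n-1)_+$ and with $\min\{u_n,0\}$. The flux terms vanish, and we get $0\le u_n\le1$.

\smallskip
\noindent\textbf{Step II.} We verify the hypotheses of Theorem~\ref{comp}. For $\rho\in C^\infty([0,1])$, the chain rule and an integration by parts in $\lambda$, using $g^n(y,0)=0$, give
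$$
\rho(u_n)\Div_x\bigl(\mff^n(y,u_n)\bigr)=\Div_x\int_0^{u_n}\rho f^n\,d\lambda+\int_0^{u_n}\rho'g^n\,d\lambda .
$$
Multiplying \eqref{visc} by $\rho(u_n)$ therefore yields
\begin{equation}\label{ent}
\begin{split}
\pa_t\int_0^{u_n}\rho\,d\lambda&+\Div_x\Bigl(\int_0^{u_n}\rho f^n\,d\lambda-\rho(u_n)a^n\nabla u_n\Bigr)\\
&=-\rho'(u_n)\,a^n\nabla u_n\cdot\nabla u_n-\int_0^{u_n}\rho'g^n\,d\lambda ,
\end{split}
\end{equation}
where $a^n=a^n(y,u_n)$. Take $\rho(\lambda)=\lambda$ and test with $\phi^2$, where $\phi\in C_c^\infty(\{t>0\})$. For large $n$,
$$
\int\phi^2\,a^n\nabla u_n\cdot\nabla u_n\,dy\le C_\phi+2\int|\phi|\,|a^n\nabla u_n\cdot\nabla\phi|\,dy .
$$
By the Cauchy--Schwarz inequality for the form $a^n$, the left-hand side is bounded. Thus, on $\{t>0\}$, the sequence $b_n:=\sigma(y,u_n)\nabla u_n$, where $\sigma=a^{1/2}$, is bounded in $L^2_{loc}$, and $n^{-1}\nabla u_n\to0$ in $L^2_{loc}$.

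Now take $N=d+1$, with the space-time coefficients $(1,f)$ and $\operatorname{diag}(0,a)$ and the fields $(0,b_n)$. Condition c) is \eqref{nd}. The right-hand side of \eqref{ent} is bounded in $L^1_{loc}$, hence precompact in $W^{-1,p}_{loc}$ by (F2). The left-hand side differs from the expression in \eqref{first} by
$$
\Div_x\Bigl(\int_0^{u_n}\rho\,(f^n-f)\,d\lambda-n^{-1}\rho(u_n)\nabla u_n\Bigr),
$$
which tends to zero in $W^{-1,p}_{loc}$. This proves \eqref{first}. Next, by \eqref{chain},
$$
\Div_x\int_0^{u_n}\rho a\,d\lambda=\rho(u_n)\sigma(y,u_n)b_n+\int_0^{u_n}\rho\,\Div_xa\,d\lambda
$$
is bounded in $L^2_{loc}$. Its divergence is bounded in $H^{-1}_{loc}$, which gives \eqref{second}.

\smallskip
\noindent\textbf{Step III.} Apply Theorem~\ref{comp} on each fixed cylinder and take a diagonal subsequence. Then $u_n\to u$ almost everywhere in $\R^{d+1}_+$, with $0\le u\le1$. Given $\phi$, for large $n$ the function $u_n$ satisfies \eqref{weak} with $\mff^n$ and $a^n$ in place of $\mff$ and $a$. We have $\mff^n(y,u_n)\to\mff(y,u)$ in $L^1_{loc}(\R^{d+1}_+)$. The functions $\Div_x(a^n(y,\lambda)\nabla\phi)$ are bounded and converge uniformly. Every term therefore passes to the limit, and $u$ satisfies \eqref{weak}.
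\end{proof}

\section{Regularity of entropy solutions in the homogeneous case}\label{sec:reg}

We return to the variables $y\in\Omega\subseteq\R^N$ and to coefficients depending only on $\lambda$. The only property of an entropy solution that we use is the kinetic equation for $h(y,\lambda)=\sgn(u(y)-\lambda)$:
\begin{equation}\label{kin}
\Div_y\bigl(f(\lambda)h\bigr)-D_y^2{:}\bigl(a(\lambda)h\bigr)=-\pa_\lambda\zeta\qquad\text{in }\mathcal D'\bigl(\Omega\times(m,M)\bigr),
\end{equation}
where $\zeta$ is a locally finite Radon measure on $\Omega\times I$. This equation is part of the definition of an entropy solution in \cite[Section 5]{EM}. The other requirements made there, namely the sign and $\lambda$-continuity of $\zeta$ and the chain rule condition, are not needed. For \eqref{eq}, one takes $N=d+1$ and the coefficients $(1,f)$ and $\operatorname{diag}(0,a)$, so Theorem B is a case of the next theorem.

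\begin{theorem}\label{reg}
Let $f:I\to\R^N$ be Lipschitz continuous. Let $a:I\to\R^{N\times N}$ be bounded, measurable, symmetric and positive semi-definite. Assume that, for some $\alpha,\delta_0>0$,
\begin{equation}\label{ndq}
\sup_{|\xi|=1}\meas\bigl\{\lambda\in I:\ |f(\lambda)\cdot\xi|^2+a(\lambda)\xi\cdot\xi\le\delta\bigr\}\lesssim\delta^\alpha,\qquad0<\delta<\delta_0 .
\end{equation}
Let $u:\Omega\to\R$ be measurable and satisfy \eqref{kin}. Put $\kappa=\max\{1,2\alpha\}$. Then the truncation $u_I=\min\{\max\{u,m\},M\}$ and all averages $\int_I\rho h\,d\lambda$, $\rho\in L^\infty(I)$, belong to $W^{s,q}_{loc}(\Omega)$ for
$$
1\le q\le2,\qquad0<s<s_0:=\frac{\alpha}{1+\kappa+q\alpha}\,.
$$
\end{theorem}

\begin{proof}
Each average is a Lipschitz function of $u_I$, and $s_0<1$, so it suffices to treat $u_I$. Replacing $u$ by $u_I$ does not change $h$ for $m<\lambda<M$. After an affine change, we may thus assume that $I=[0,1]$ and $0\le u\le1$. Fix $\varphi\in C_c^\infty(\Omega)$ and an integer $k>\alpha$. Implicit constants will not depend on $\delta$, $\ell$ or $\Lambda$.

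\smallskip
\noindent\textbf{Step I.} We choose the parameters. Since $I$ has finite length, \eqref{ndq} holds for all $\delta>0$ with a larger constant. Hence
$$
\Theta(\delta)=\sup_{|\xi|=1}\int_0^\infty\frac{k\,\meas\{\lambda:P(\lambda,\xi)\le\delta^2z\}}{(1+z)^{k+1}}\,dz\lesssim\delta^{2\alpha}.
$$
For dyadic $\Lambda\ge1$, put
$$
\delta=\Lambda^{-1/(1+\kappa+q\alpha)},\qquad\ell^{-1}=\bigl\lceil(2+2\operatorname{Lip}f)\,\delta^{-\kappa}\bigr\rceil .
$$
Then \eqref{par} holds, $\delta^\alpha=\Lambda^{-s_0}$, and
\begin{equation}\label{sizes}
\Theta(\delta)^{1/2}+\ell^{1/2}+(\delta\Lambda)^{-1/2}\lesssim\delta^\alpha,\qquad(\delta\ell\Lambda)^{-1}\lesssim\delta^{q\alpha}.
\end{equation}
We use Section~\ref{sec:layers} with $\eta=\xi/\Lambda$ and $\Sigma=\{\Lambda/2\le|\xi|\le2\Lambda\}$.

\smallskip
\noindent\textbf{Step II.} We compute $T(F_j,A_j)$. Almost everywhere, $h=2\cdot\mathbf 1_{\{\lambda<u\}}-1$. Testing \eqref{kin} in $\lambda$ with $\rho_j$ gives
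$$
\Div F_j-D^2{:}A_j=\frac12\int\rho_j'(\lambda)\,\zeta(\cdot,d\lambda).
$$
By the Leibniz rule,
$$
\Div(\varphi F_j)-D^2{:}(\varphi A_j)=\nu_j-2\Div(A_j\nabla\varphi),
$$
where
$$
\nu_j=\frac\varphi2\int\rho_j'(\lambda)\,\zeta(\cdot,d\lambda)+F_j\cdot\nabla\varphi+A_j{:}D^2\varphi .
$$
Since $\sum_j|\rho_j'|\lesssim1/\ell$, the total variations of these measures satisfy $\sum_j\|\nu_j\|\lesssim1/\ell$. Take the Fourier transform, divide by $\Lambda$, and write $A_j=\sigma_jG_j\sigma_j$ as in Lemma~\ref{secant}. This gives
$$
T(F_j,A_j)=\Lambda^{-1}\hat\nu_j-2i\,\sigma_j\eta\cdot\cF(G_j\sigma_j\nabla\varphi).
$$
By \eqref{psi} and $|G_j|\le\ell$, the last term multiplied by $\psi_j$ has $L^2(\Sigma)$ norm $\lesssim\ell(\delta\Lambda)^{-1/2}$. The sum of these norms over $j$ is $\lesssim(\delta\Lambda)^{-1/2}$. With $\Psi$ as in (F3), Lemma~\ref{key} and \eqref{sizes} now give
\begin{equation}\label{XY}
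v_\Lambda:=\cA_{\Psi(\cdot/\Lambda)}(\varphi u)=X+Y,\qquad\|X\|_2\lesssim\delta^\alpha,\qquad Y=\frac1\Lambda\sum_j\cA_{\Psi(\cdot/\Lambda)\psi_j}\nu_j .
\end{equation}

\smallskip
\noindent\textbf{Step III.} We estimate $Y$ in $L^1$ and conclude. The formula defining $R_j$ makes sense for all $\xi\in\R^N$, and
$$
R_j(\xi)=\int_0^\infty\delta e^{-\delta\tau}\exp\Bigl(-\frac\tau\Lambda\bigl(if_j\cdot\xi+a_j\xi\cdot\xi\bigr)\Bigr)d\tau .
$$
For each $\tau$, the last exponential is the symbol of convolution with a Gaussian probability measure, possibly degenerate. Hence $\cA_{R_j}$ is convolution with a probability measure, and $\cA_{\psi_j}$ is convolution with a measure of mass $k/\delta$. The kernel of $\cA_{\Psi(\cdot/\Lambda)}$ has $L^1$ norm independent of $\Lambda$. Therefore
$$
\|Y\|_1\lesssim(\delta\ell\Lambda)^{-1}\lesssim\delta^{q\alpha}.
$$

We also have $|v_\Lambda|\le C$, because $\varphi u$ is bounded. So \eqref{XY} gives $|v_\Lambda|\le|X|+\min\{C,|Y|\}$. Let $B$ be a ball containing the unit neighbourhood of $\supp\varphi$. Since $1\le q\le2$,
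$$
\|v_\Lambda\|_{L^q(B)}\lesssim\|X\|_2+\|Y\|_1^{1/q}\lesssim\delta^\alpha=\Lambda^{-s_0}.
$$
The kernel of $\cA_{\Psi(\cdot/\Lambda)}$ is a rescaled Schwartz function, so $\|v_\Lambda\|_{L^q(\R^N\setminus B)}\lesssim\Lambda^{-1}$. By (F3), $\varphi u\in W^{s,q}(\R^N)$ for every $0<s<s_0$.
\end{proof}

\begin{remark}
Theorem~\ref{reg} contains the whole range of exponents in \cite[Section 5]{EM}. With $N$ the total number of variables, that range is $1<q<q_*$ and $0<s<s_*$, where
$$
q_*=1+\frac{N+3}{\alpha+N+3},\qquad s_*=\frac{\alpha^2(\alpha+4)}{(3\alpha+8)\bigl((\alpha+4)(\alpha+2N+2)+2\alpha\bigr)}\,.
$$
Indeed, $q_*<2$. For $q<q_*$ we have $q\alpha<\alpha+N+3$, while $\kappa\le1+2\alpha$. Hence
$$
s_0>\frac{\alpha}{3\alpha+N+5}>\frac{\alpha}{3\alpha+6N+14}>\frac{\alpha^2}{(3\alpha+8)(\alpha+2N+2)}>s_* .
$$
\end{remark}

\begin{remark}
For $\alpha\le\frac12$, Theorem~\ref{reg} gives $H^s_{loc}$ regularity for all $s<\alpha/(2+2\alpha)$ in any dimension, whereas $s_*$ is of order $\alpha^2/N$. As an example, take positive integers $l,n$ and the equation
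$$
\pa_tu+\pa_{x_1}\frac{u^{l+1}}{l+1}=\pa_{x_2}^2\frac{|u|^nu}{n+1}\,,
$$
studied in \cite{TT,EM}. It is checked in \cite[Section 5]{EM} that \eqref{ndq} holds with $\alpha=1/\max\{2l,n\}$. Its bounded entropy solutions thus lie in $H^s_{loc}$ for $s<1/(2+2\max\{2l,n\})$. We make no claim of optimality. When the stronger hypotheses of \cite{TT,GH} hold, those papers can give larger exponents.
\end{remark}

\end{document}
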